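\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\oP}{\overline P}
\newcommand{\oW}{\overline W}
\newcommand{\E}{\mathbb E}

\title{Price Setting on a Network\\ with Finitely Many Consumers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the standard theory of supply chains, output falls exponentially with the number of successive monopolists, and sequential pricing is worse than simultaneous pricing. I show that these conclusions depend on the continuum of consumers. When $N$ consumers are drawn from the same demand curve, the standard formula is accurate up to a depth of about $\log_2\log N$. At much larger depths it overstates the logarithmic output loss by an unbounded factor. With logit or probit demand, multiple-marginalization nearly stops at this depth: a chain of $n\ge2$ monopolists serves a fraction $\exp(-O(\log\log N\cdot\log^2n))$ of the market. Long chains then outperform every pure equilibrium of simultaneous pricing, and the least influential firm earns more than almost all others.
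\end{abstract}

\section{Introduction}

A good often passes through many firms with market power before it reaches a consumer, and each of them adds a markup. Since Cournot (1838) and Spengler (1950), the accumulation of these markups has been a leading argument for integration. Hinnosaar (2019) computes it for a general network that records which firms observe which prices. He finds that each added influence raises the final price. A fully sequential chain is therefore the worst way to organize a given set of firms, and simultaneous pricing is the best.

For example, suppose that demand is logit and $n$ monopolists move one after another. The theory predicts a total markup of about $n$ and a market share of order $e^{-n}$. The calculation differentiates the demand curve $n$ times. An actual demand curve is a step function, with one step for each consumer, and the smooth curve is meant to approximate it in a large market.

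This paper asks whether the approximation is valid for deep networks, and what happens when it is not. I keep the pricing game and the information of the firms unchanged, and let the market consist of $N$ consumers with independently drawn valuations. There are two obstacles. First-order conditions are unavailable, so every firm solves a global problem against the demand curve created by its followers. Moreover, each firm amplifies the sampling noise in that curve, and after a few stages the law of large numbers says nothing about it. I use the amplification itself to control the later stages. It forces the derived demand curve to have a few very large steps, and firms that face large steps set small markups.

The main result identifies $\log\log N$ as the critical depth. Well below $\log_2\log N$ tiers, the continuum formula predicts output correctly. When the depth is a large multiple of $\log\log N$, the true logarithmic output loss is only a small fraction of the predicted one. This holds for every demand function that satisfies Hinnosaar's conditions at all depths, including linear demand. Under a tail condition that covers logit and probit demand, the loss grows at most like the squared logarithm of the depth once the critical depth is passed.

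The welfare ranking of networks is then reversed. Take logit demand and let the number of firms be a large multiple of $\log N$. The chain serves $N^{1-o(1)}$ consumers, whereas no pure equilibrium of simultaneous pricing serves more than $(\log N)^6$. The ranking of firms changes as well. The last mover earns the least in the continuum, but in a finite market it earns more than all but a vanishing fraction of the firms.

Section~\ref{S:lit} reviews earlier work and Section~\ref{S:model} sets up the model. Section~\ref{S:char} gives two examples and the main theorem. Sections~\ref{S:marg} and~\ref{S:infl} derive the consequences for welfare and profits. Section~\ref{S:comp} specializes to common demand functions, and Section~\ref{S:disc} discusses the limits of the results. The proofs are collected in the appendix.

\section{Related Literature}\label{S:lit}

\paragraph{Network games.}
The game and the continuum benchmark are due to Hinnosaar (2019), who builds on his work on sequential contests (Hinnosaar, 2024). Anderson and Engers (1992) compare sequential and simultaneous moves in the parallel model of quantity competition. Bizzarri (2026) studies market power in input-output networks where firms trade through double auctions. These papers take a smooth demand curve as the primitive. I ask how deep a network can be before this choice matters.

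\paragraph{Industrial organization.}
Linnemer (2022) shows that sequential pricing of complements usually gives a higher price than simultaneous pricing, but can give a lower one if demand is very convex. The reversal here has a different source, since the population demand is log-concave. Fabinger and Weyl (2018) write inverse demand as a Laplace transform in log quantity and observe that each tier of a supply chain acts on it by multiplication. I use their representation for the continuum benchmark. Babaioff, Blumrosen, and Nisan (2017) study two simultaneous sellers of complements who face a discrete demand curve, and prove existence and worst-case welfare bounds. To my knowledge, deep networks facing a sampled demand curve have not been analyzed.

\paragraph{Methods.}
One stage of a chain replaces inverse demand by ironed marginal revenue (Myerson, 1981; Bulow and Roberts, 1989). For firms that move simultaneously I use the ordinal potential that Monderer and Shapley (1996) found for Cournot oligopoly. The error of order $N^{-1/3}$ at the first stage is an instance of cube-root asymptotics (Chernoff, 1964; Kim and Pollard, 1990). The idea that randomness separates the winner of an optimization problem from its competitors is familiar from smoothed analysis (Beier and V\"ocking, 2006). Here such a separation has to be followed through an unbounded number of nested problems.

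\section{Model}\label{S:model}

\subsection{Setup}

One unit of a final good needs one unit of input from each of $n$ monopolists. The total marginal cost is $C$. Firm $i$ chooses a markup $\mu_i\ge0$, and the final price is $P=C+\sum_i\mu_i$. An acyclic and transitive network of influences specifies whose markups each firm observes before it moves. I consider pure-strategy subgame-perfect equilibria.

There are $N$ consumers with unit demand. Their valuations are independent, and each exceeds $P$ with probability $D(P)$. Order them as $v_1\ge\dots\ge v_N$. Sales at price $P$ are $Q_0(P)=\#\{k:v_k\ge P\}$, and firm $i$ earns $\mu_iQ_0(P)$. As in the continuum model, the firms know the demand curve $Q_0$ that they face. If $Q$ units are sold, I call $\log(N/Q)$ the \emph{output loss}. Logarithms are natural unless marked otherwise, and
\[
\ell=\log_2\log N .
\]

\subsection{Layered Networks}

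Fix an integer $M$ and tier sizes $m_1,m_2,\ldots\in\{1,\dots,M\}$. The \emph{layered network of depth $d$} consists of tiers $1,\dots,d$. Tier $s$ has $m_s$ firms, which move simultaneously and influence all firms in tiers $1,\dots,s-1$. Thus tier $d$ moves first and tier $1$ moves last. The leading case is the \emph{chain}, where every $m_s=1$. The main comparison is with the \emph{empty network}, where all firms move simultaneously.

\subsection{Regularity Assumptions}

Let $D$ be continuous, and strictly decreasing where $0<D<1$. Assume $0<D(C)<1$, so that some consumers value the good above its cost and some below. Write
\[
V(x)=D^{-1}(e^{-x}),\qquad x>0,
\]
for the price at which the continuum market has output loss $x$, and let $\oP=V(\infty)\le\infty$.

\begin{assumption}\label{A:cm}
$V'$ is completely monotone: $(-1)^{k-1}V^{(k)}\ge0$ for all $k\ge1$.
\end{assumption}

Hinnosaar (2019) works with $g_1=g=-D/D'$ and $g_{k+1}=-g_k'g$. Differentiation gives $g_k(V(x))=(-1)^{k-1}V^{(k)}(x)$, so Assumption~\ref{A:cm} says that every $g_k$ is nonnegative. His monotonicity condition, imposed at all depths, makes $g$ completely monotone. This implies Assumption~\ref{A:cm}, because products of completely monotone functions are completely monotone.

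His equilibrium condition is $P-C=\sum_ka_kg_k(P)$, where $a_k$ is the number of paths with $k$ nodes in the network. In a layered network, $a_k$ is the $k$th elementary symmetric polynomial of the tier sizes. The continuum output loss $\Lambda_d^*$ therefore solves
\begin{equation}\label{E:cont}
V_d(\Lambda_d^*)=C,\qquad\text{where }V_0=V,\quad V_s=V_{s-1}-m_sV_{s-1}'.
\end{equation}
Lemma~\ref{L:cont} shows that $\Lambda_d^*$ is of exact order $d$. Continuum output always falls exponentially with depth.

The strongest results also need the elasticity of demand to grow slowly in the tail.

\begin{assumption}\label{A:tail}
The ratio $\dfrac{V(x)-C}{xV'(x)}$ is bounded above.
\end{assumption}

This holds for logit and probit demand. It fails when valuations are bounded.

\section{Characterization}\label{S:char}

\subsection{Example: Three Firms}

There are twelve consumers. One has valuation $100$, one has $90$, and ten have $60$. The cost is $C=43$ and there are three firms.

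Under simultaneous pricing, serving everyone requires some firm to accept a markup $\mu\le17/3$. That firm would rather raise the price to $90$, because $2(\mu+30)>12\mu$. So at most two consumers are served.

In the chain, the last mover is willing to sell $1$, $2$, or $12$ units as long as its input price is at most $100$, $80$, or $54$, respectively. These numbers act as valuations for the middle firm, whose own thresholds are $100$, $60$, and $48.8$. The first mover compares profits of $57$, $34$, and $69.6$, and all twelve consumers are served.

The temptation to sell just two units spoils simultaneous pricing. In the chain it disappears, because the threshold for two units falls much faster than the one for twelve.

\subsection{Example: Two Groups of Consumers}

Now let $j$ consumers have a high valuation and $k-j$ a low one. In a chain, the threshold for $j$ units never moves. Its distance from the threshold for $k$ units is multiplied by $k/(k-j)$ at each stage.

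If $k/j$ is close to one, this factor is large, and small differences between valuations quickly become large. If $k/j$ is large, it takes on the order of $k/j$ firms to double the distance. The main theorem rests on both effects.

\subsection{Characterization}

Let $\alpha_s=1/m_s$. Define the \emph{derived valuations} at stage $s$ by $v_k^0=v_k$ and
\begin{equation}\label{E:rec}
v_k^s=\min_{0\le j<k}\frac{k^{\alpha_s}v_k^{s-1}-j^{\alpha_s}v_j^{s-1}}{k^{\alpha_s}-j^{\alpha_s}},
\end{equation}
where the term $j=0$ equals $v_k^{s-1}$. The \emph{derived demand} is $Q_s(c)=\max\{k:v_k^s\ge c\}$, or zero if there is no such $k$. The \emph{accumulated cost} of a tier is $C$ plus the markups of all earlier movers.

\begin{proposition}\label{P:eq}
The layered network has the following equilibrium. At accumulated cost $c$, each firm in tier $s$ sets the markup $(v_k^{s-1}-c)/m_s$, where $k=Q_s(c)$, and sets zero if $k=0$. Sales are $Q_d(C)$. In the chain, this is almost surely the unique equilibrium outcome.
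\end{proposition}

A tier with several firms has other equilibria, including ones without trade. The proposition selects the one that maximizes the tier's ordinal potential. The same selection gives \eqref{E:cont} in the continuum. Let
\[
\Lambda_d=\log\frac{N}{Q_d(C)}
\]
be the resulting output loss.

\begin{theorem}\label{T:main}
Let Assumption~\ref{A:cm} hold. There are constants $K$ and $K_\eta$, depending only on $D$, $C$, $M$ and, for $K_\eta$, on $\eta$, such that the following statements hold with probability tending to one as $N\to\infty$.
\begin{enumerate}
\item For all $d\le\ell-K$,
\[
|\Lambda_d-\Lambda_d^*|\le KN^{-1/2^{d+2}}.
\]
\item For all $\eta>0$ and all $d\ge K_\eta\ell$,
\[
\Lambda_d\le\eta\Lambda_d^*.
\]
\item If Assumption~\ref{A:tail} also holds, then for all $d\ge\ell$,
\[
\frac{\ell}{K}\le\Lambda_d\le K\ell\log^2\Bigl(2+\frac d\ell\Bigr).
\]
\end{enumerate}
\end{theorem}

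The error in part 1 equals $K\exp(-2^{\ell-d-2})$, so it vanishes whenever $\ell-d\to\infty$. It comes from a simple stability estimate. An error of size $\varepsilon$ in a demand curve moves the optimal price by at most about $\sqrt\varepsilon$, and it takes $\ell$ square roots to turn a power of $1/N$ into a constant.

The other parts need a different argument. Consider a quantity $\tau$ whose derived valuation is still above cost at a late stage. Sampling noise provides a slightly larger quantity $\sigma$ that leads $\tau$ by a tiny amount at the first stage. The first $\ell$ stages amplify this lead to an inverse power of $\log N$. As in the second example, any step of the derived demand just below $\tau$ would keep amplifying it. But the lead cannot exceed the range of prices, so there can be no such step. The surviving steps must therefore be far apart, and then they move slowly.

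\section{Multiple-marginalization Problem}\label{S:marg}

In the continuum, the empty network has the highest welfare among all networks with $n$ firms, and the chain has the lowest (Hinnosaar, 2019, Corollary 1). A firm that influences no one faces the consumers' demand curve directly. That curve is close to $ND$, so such a firm keeps a substantial markup in a finite market. A firm near the top of a deep network faces a derived demand curve with large steps.

\begin{corollary}[Reversal of the Welfare Ranking]\label{C:welfare}
Under Assumptions~\ref{A:cm} and~\ref{A:tail}, there is a constant $K$ such that the following holds with probability tending to one.
\begin{enumerate}
\item On any network in which $n_0$ firms influence no one, every pure equilibrium sells at most $\max\{Ne^{-n_0/K},(\log N)^6\}$ units.
\item Suppose the layered network has $n$ firms, with $K\ell\le n\le\exp((\log N)^{1/3})$. It has higher sales, consumer surplus, and welfare than every pure equilibrium of every $n$-firm network in which at least half of the firms influence no one.
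\end{enumerate}
\end{corollary}

In particular, the chain overtakes the empty network once the number of firms is a large enough multiple of $\log\log N$. The comparison covers the best equilibrium of the empty network, so it does not rely on a coordination failure.

\section{Influentiality}\label{S:infl}

In the continuum, a firm earns more than each firm that it influences. The last movers are thus the least profitable firms in a layered network. In a finite market they keep a substantial markup, while the sum of all markups nearly stops growing.

\begin{corollary}[Last Movers Are among the Most Profitable]\label{C:profit}
Under Assumptions~\ref{A:cm} and~\ref{A:tail}, there is a constant $K$ such that the following holds with probability tending to one. For all $\ell\le d\le\exp((\log N)^{1/3})$, at most $K\ell\log^2(2+d/\ell)$ firms in the layered network earn as much as a last mover.
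\end{corollary}

This is a vanishing fraction of the firms when $d/\ell\to\infty$. Counting the paths that start from a firm therefore does not rank profits in deep networks.

\section{Computing the Equilibrium}\label{S:comp}

For given valuations, recursion \eqref{E:rec} computes the equilibrium in $O(dN^2)$ operations. The theorem describes the result for the usual functional forms.

\subsection{Linear and Power Demand}

Here $V(x)=\oP-be^{-\beta x}$ with $b,\beta>0$, and $\beta=1$ is linear demand. In the continuum, a chain sells a fraction $(1+\beta)^{-d}$ of the efficient quantity. The proof of part 2 gives an explicit rate for this class:
\[
\Lambda_d\le Kd\,(\ell/d)^{1/K}\qquad\text{for all }d\ge\ell .
\]
So the familiar rule that each monopolist halves output under linear demand is correct for roughly the first $\ell$ firms, and fails in much longer chains. This does not establish a reversal for linear demand, where simultaneous pricing reduces continuum output only by the factor $n+1$.

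\subsection{Logit and Probit Demand}

For $D(P)=1/(1+e^P)$ we have $V(x)=\log(e^x-1)$ and $V'(x)=\sum_{j\ge0}e^{-jx}$, so both assumptions hold. A large output loss is approximately equal to the price. The continuum price is about $C+n$ on every network with many firms (Hinnosaar, 2019, Lemma 1).

In a finite market the network matters a great deal. If $n$ is a large constant multiple of $\log N$, the price in the chain is $O((\log\log N)^3)$. The price under simultaneous moves is at least $(1-o(1))\log N$, which is nearly the highest valuation in the market.

For probit demand, $g(P)=\int_0^\infty e^{-P\xi-\xi^2/2}\,d\xi$ is completely monotone. Also $V(x)\sim\sqrt{2x}$ and $V'(x)\sim1/\sqrt{2x}$, so both assumptions hold again.

\section{Discussion}\label{S:disc}

The continuum model is a valid approximation for any fixed layered network, but the market size it needs is doubly exponential in the depth. For $N=10^{10}$, the quantity $\ell$ is less than five. The theorem is asymptotic and its constants are large, so this number only indicates how slowly the critical depth grows.

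Complete information is essential. If firms knew only $D$, they would maximize against the expected demand $ND$, and the continuum formula would apply. For deep networks, that formula is therefore a model of firms that do not know the realized demand. A large market alone does not justify it.

Three questions remain open. I do not know the exact growth of $\Lambda_d$ between the two bounds in part 3. For bounded valuations, the theorem shows that the continuum formula fails but does not rank the networks. Finally, the upper bounds cover layered networks with bounded tiers, and not all transitive networks.

\appendix
\section{Proofs}

The constants $K$ and those in $O(\cdot)$ depend only on $D,C,M$ and may change from line to line. Numbered constants are fixed. Throughout, $N$ is sufficiently large.

\subsection{Proof of Proposition~\ref{P:eq}}

Let $\pi_s(k;c)=k^{\alpha_s}(v_k^{s-1}-c)$ and $\pi_s(0;c)=0$. Rearranging \eqref{E:rec} gives
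\begin{equation}\label{E:beats}
v_k^s\ge c\iff\pi_s(k;c)\ge\pi_s(j;c)\text{ for all }j<k,
\end{equation}
and the same with strict inequalities. Note that $v_k^s\le v_k^{s-1}$, that $v_1^s=v_1$, and that $v_k^s$ depends only on $v_1,\dots,v_k$.

Call $k\ge1$ a \emph{step} at stage $s$ if $v_k^s>v_h^s$ for all $h>k$. For $\tau<\sigma$, say that $\sigma$ \emph{covers} $\tau$ at stage $s$ if $v_\sigma^s>v_h^s$ for all $\tau\le h<\sigma$. The difference $v_\sigma^s-v_\tau^s$ is then the \emph{lead}. When $\oP<\infty$, write $u_k^s=\oP-v_k^s$, which is almost surely positive.

\begin{lemma}[Steps]\label{L:steps}
Let $s\ge1$.
\begin{enumerate}
\item $Q_s(c)$ is the largest maximizer of $\pi_s(\cdot;c)$. If positive, it is a step at stage $s$.
\item A step at stage $s$ is a step at all earlier stages.
\item If $\sigma$ covers $\tau$ at stage $s-1$, it does so at stage $s$. If in addition $j<\sigma$ is a step at stage $s$, then
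\[
v_\sigma^s-v_\tau^s\ge\frac{v_\sigma^{s-1}-v_\tau^{s-1}}{1-(j/\sigma)^{\alpha_s}}.
\]
\item Let $\oP<\infty$, let $\sigma$ cover $\tau$ at stage $s-1$, and put $R_s=u_\tau^s/u_\sigma^s-1$. Then $R_s\ge R_{s-1}$. If $j<\sigma$ is a step at stage $s$, then
\[
R_s\ge R_{s-1}\exp\Bigl(\frac{ju_j^{s-1}}{\sigma u_\sigma^{s-1}}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from \eqref{E:beats}. For part 2, let $j$ be a step at stage $s$ and $c=v_j^s$. Then $j=Q_s(c)$ and $v_j^{s-1}\ge c$. An index $h>j$ with $v_h^{s-1}\ge v_j^{s-1}$ would be a larger maximizer of $\pi_s(\cdot;c)$, so there is none.

For part 3, let $i$ attain the minimum that defines $v_\sigma^s$, and put $p=(i/\sigma)^{\alpha_s}$. Then
\[
v_\sigma^s=v_\sigma^{s-1}-\tfrac{p}{1-p}(v_i^{s-1}-v_\sigma^{s-1}),
\]
where terms multiplied by $p=0$ are zero. Since $v_\sigma^s\le v_\sigma^{s-1}$, either $i=0$ or $v_i^{s-1}\ge v_\sigma^{s-1}$. Hence $i<\tau$. For $\tau\le h<\sigma$, use the same $i$ in \eqref{E:rec}. Since $(i/h)^{\alpha_s}\ge p$,
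\[
v_h^s\le v_h^{s-1}-\tfrac p{1-p}(v_i^{s-1}-v_h^{s-1}).
\]
Subtracting gives $v_\sigma^s-v_h^s\ge(v_\sigma^{s-1}-v_h^{s-1})/(1-p)>0$. It remains to show $i\ge j$. At $c=v_\sigma^s<v_j^s$ we have $\pi_s(i;c)=\pi_s(\sigma;c)\ge\pi_s(j;c)$, while every index below $j$ does strictly worse than $j$.

For part 4, we have $u_\sigma^s=(u_\sigma^{s-1}-pu_i^{s-1})/(1-p)$. So $R_s\ge R_{s-1}/(1-pu_i^{s-1}/u_\sigma^{s-1})$. If $j$ is a step, then $i\ge j$ gives $p\ge j/\sigma$ and $u_i^{s-1}\ge u_j^{s-1}$. Finally use $1/(1-y)\ge e^y$.
\end{proof}

\begin{proof}[Proof of the proposition]
Suppose inductively that sales are $Q_{s-1}(w)$ when tier $s$ passes on the accumulated cost $w$. Consider the potential $Q_{s-1}(c+\sum_i\mu_i)\prod_i\mu_i$, where $i$ ranges over tier $s$. If the markups lead to sales $j\ge1$, their sum is at most $v_j^{s-1}-c$. The potential is then at most $(\pi_s(j;c)/m_s)^{m_s}$. By Lemma~\ref{L:steps}, the proposed markups lead to sales $Q_s(c)$ and maximize the potential.

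If the maximum is positive, each firm's profit is the potential divided by the product of the other firms' markups in its tier. So no deviation is profitable. If the maximum is zero, then $v_j^{s-1}\le c$ for all $j$, and no firm can earn a positive profit.

Now take any equilibrium of the chain. I claim that with $s$ firms left and accumulated cost $c$, sales $k$ satisfy (i) $k=0$ or $v_k^s\ge c$, and (ii) $k\ge j$ whenever $v_j^s>c$. This is clear for $s=0$. Suppose it holds for $s-1$. By (ii), firm $s$ can secure a profit arbitrarily close to $\max_j\pi_s(j;c)$. By (i), it earns at most $\pi_s(k;c)$. So $k$ is a maximizer, and the firm passes on $v_k^{s-1}$ if $k\ge1$. Then \eqref{E:beats} gives the claim for $s$.

Each $v_k^d$ is one of finitely many linear combinations of the valuations with coefficients summing to one. Almost surely none of these equals $C$, and then (i) and (ii) force $k=Q_d(C)$.
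\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Bernstein's theorem, a completely monotone function is the Laplace transform of a positive measure. So $V'(x)=\int_{[0,\infty)}e^{-\xi x}\nu(d\xi)$. Let $\beta$ be the smallest point in the support of $\nu$.

\begin{lemma}[Continuum]\label{L:cont}
Each $V_s$ is increasing and concave, with $V_s(\infty)=\oP$ and $V_s'\ge V_{s-1}'$. The numbers $\Lambda_s^*$ are positive and increasing, and $s/K\le\Lambda_s^*\le\Lambda_0^*+Ms$. The ratio $-V''/V'$ decreases to $\beta$, so it is bounded by a constant $B\ge1$ on $[\Lambda_0^*,\infty)$.
\end{lemma}

\begin{proof}
We have $V_s'(x)=\int\prod_{i\le s}(1+m_i\xi)e^{-\xi x}\nu(d\xi)$, which gives the statements about derivatives. Concavity gives $V_{s-1}(x-M)\le V_s(x)<V_{s-1}(x)$. This yields $V_s(\infty)=\oP$ and $\Lambda_{s-1}^*<\Lambda_s^*\le\Lambda_{s-1}^*+M$.

If $\nu$ is concentrated at zero, then $V$ is affine and $\Lambda_s^*\ge s$. Otherwise $\nu[a,b]>0$ for some $0<a<b$. At $x=\Lambda_s^*$,
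\[
\nu[a,b](1+a)^{s-1}e^{-bx}\le V_{s-1}'(x)\le V_{s-1}(x)-C\le V(x)-C\le Kx .
\]
Since $x\ge\Lambda_0^*>0$, this gives $s=O(x)$. Finally, $-V''/V'$ is the mean of $\xi$ under the probability measure proportional to $e^{-\xi x}\nu(d\xi)$.
\end{proof}

Put
\[
\lambda=(\log N)^2=4^\ell,\qquad x_k=\log(N/k),\qquad Y_k=ND(v_k),\qquad F(y)=\#\{k:Y_k\le y\}.
\]
The $Y_k$ are the order statistics of $N$ uniform points in $[0,N]$. With probability tending to one,
\begin{equation}\label{E:good}
C<v_1\le V(2\log N),\qquad |F(y)-F(y')-(y-y')|\le\lambda\sqrt{1+|y-y'|}
\end{equation}
for all $y,y'\in[0,N]$. For the second statement, apply the Chernoff bound with $\lambda/4$ in place of $\lambda$ to each interval with integer endpoints. Each fails with probability at most $2e^{-\lambda/K}$. Other intervals are then approximated from inside and outside.

I work on this event from now on. It implies $\Lambda_d\le\log N$ for all $d$, and $Y_k=k(1+O(\lambda/\sqrt k))$ for $k\ge\lambda^3/3$.

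Define
\[
\theta_s(x)=\bigl(\lambda(Ne^{-x})^{-1/3}\bigr)^{2^{1-s}},\qquad s_0=\lfloor\ell\rfloor-K_1 .
\]
For $x\le\frac12\log N$ we have $\theta_s(x)\le N^{-1/2^{s+2}}$. Choose the integer $K_1$ so that this is at most $1/(400M^2)$ for all $s\le s_0$.

\begin{lemma}[Early stages]\label{L:track}
Let $e_s(x)=\log\bigl(N/Q_s(V_s(x))\bigr)-x$ and $I_s=[\Lambda_s^*,\frac12\log N-sM\log\lambda]$. Then $|e_s(x)|\le20M\theta_s(x)$ for $1\le s\le s_0$ and $x\in I_s$.
\end{lemma}

\begin{proof}
We may assume $|e_{s-1}|\le1/(20M)$ on $I_{s-1}$, by \eqref{E:good} if $s=1$ and by induction otherwise. Let $m=m_s$, $\gamma=V_{s-1}'(x)$, and $c=V_s(x)$. At cost $c$, tier $s$ passes on a price $w>c$ that maximizes $(w-c)^mQ_{s-1}(w)$, and $Q_s(c)=Q_{s-1}(w)$. Since $C<w<\oP$, we can write $w=V_{s-1}(x+z)$ with $x+z>\Lambda_{s-1}^*$. Then
\[
e_s(x)=z+e_{s-1}(x+z).
\]
I compare $w$ with the price $V_{s-1}(x)$, whose margin is $m\gamma$.

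First, $c\ge V(x)-Ms\gamma$ and $w\le V(2\log N)$, so $w-c\le3\gamma\log N$. If $z>M\log\lambda$, the objective at $w$ would be at most $2(3\log N)^M\lambda^{-M}<1$ times the objective at $V_{s-1}(x)$. Hence $x+z\in I_{s-1}$.

Second, concavity gives $0<w-c\le\gamma(m+z)$. For $z>-m$ we have $m\log(1+z/m)-z\le-\min\{z^2,1\}/(4M)$. Optimality of $w$ therefore requires $|z|<1$ and
\begin{equation}\label{E:z}
z^2\le4M|e_{s-1}(x+z)-e_{s-1}(x)|.
\end{equation}

If $s=1$, put $q=Ne^{-x}$. By \eqref{E:good}, $F(qe^{-z})-e^{-z}F(q)=O(\lambda\sqrt{1+q|z|})$. So \eqref{E:z} gives $z^2=O(\lambda\sqrt{1+q|z|}/q)$, and hence $|z|\le\lambda q^{-1/3}=\theta_1(x)$. Also $e_0(x+z)=O(\lambda q^{-1/2})$, which proves the claim.

If $s\ge2$, put $\theta=\theta_s(x)$. Then $\theta_{s-1}(x)=\theta^2$ and $\theta_{s-1}(x+z)\le2\theta^2$. So \eqref{E:z} gives $z^2\le240M^2\theta^2$, and $|e_s(x)|\le16M\theta+40M\theta^2\le20M\theta$.
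\end{proof}

One consequence is that steps are dense at early stages. Let $2M\ell-1\le x_k\le\frac13\log N$, $1\le s\le s_0$, $\theta=\theta_s(x_k)$, and $a\in\{30,31\}$. Lemma~\ref{L:track} gives $|e_s(x_k+aM\theta)|\le21M\theta$. Therefore
\begin{equation}\label{E:dense}
j=Q_s\bigl(V_s(x_k+aM\theta)\bigr)\text{ is a step at stage $s$ with }0<\log(k/j)\le60M\theta .
\end{equation}

Call an index $k$ \emph{interior} if $2M\ell\le x_k\le\frac13\log N$. Call a stage $t\le N$ a \emph{checkpoint} if $t$ is a power of two, or if the number of tiers of size $m_t$ among $1,\dots,t$ is a power of two. A \emph{test index} is an index of the form
\[
\tau(a,t,c)=\min\{k\ge a:v_k^t\ge c\},
\]
where $a\le N$ is a power of two, $t$ is a checkpoint, and $c=C$. If $\oP<\infty$, I also allow $c=\oP-2^{-p}$ for integers $0\le p\le B\log N$. There are $O(\lambda^{3/2})$ choices of $(a,t,c)$. Each test index is a stopping time for the sequence $v_1,v_2,\dots$, because $v_k^t$ depends only on $v_1,\dots,v_k$.

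\begin{lemma}[Rivals]\label{L:rival}
With probability tending to one, every interior test index $\tau$ has a rival $\sigma\in(\tau,2\tau]$ that covers it at all stages $s\ge1$ and satisfies
\[
v_\sigma^{s_0}-v_\tau^{s_0}\ge e^{-K\ell}V'(x_\tau).
\]
\end{lemma}

\begin{proof}
Let $L=\lfloor\tau^{2/3}\lambda^{-8}\rfloor$ and $b=\tau^{1/3}\lambda^{-6}$.

\emph{A favorable fluctuation.} I first show that, with probability tending to one, every interior test index satisfies
\begin{equation}\label{E:fluct}
Y_{\tau+i}-Y_\tau\le i-b\quad\text{for some }1\le i\le L .
\end{equation}
Condition on the valuations up to $\tau$. Suppose that $\tau$ is interior and $|Y_\tau-\tau|\le2\lambda\sqrt\tau$, as \eqref{E:good} implies. The remaining points are uniform on $(Y_\tau,N)$. So the differences $Y_{\tau+i}-Y_\tau$ are jointly distributed as $\kappa\Gamma_i$, where $\Gamma_i$ are partial sums of independent standard exponentials and $\kappa=(N-Y_\tau)/\Gamma_{N+1-\tau}$. By Chebyshev's inequality, $\kappa\le1+N^{-2/5}$ except with probability $O(N^{-1/5})$. Since $LN^{-2/5}\le b$, it suffices that the walk $\Gamma_i-i$ falls to $-2b$ or below by time $L$.

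Let $G$ be the event that it does not. Stop the walk when it first does. The stopped walk has mean zero and is at least $-2b-1$, so Markov's inequality gives
\[
\Pr(G,\ \Gamma_L-L\ge\sqrt L)\le(2b+1)/\sqrt L=O(\lambda^{-2}).
\]
Both events are increasing in the exponentials, and increasing events of independent variables are positively correlated (Harris, 1960). The second event has probability bounded away from zero by the central limit theorem. Hence $\Pr(G)=O(\lambda^{-2})$. A union bound over the test indices proves \eqref{E:fluct}.

\emph{A lead at stage one.} Put $\alpha=\alpha_1$, $\gamma=V'(x_\tau)$, $\theta=\theta_1(x_\tau)=\lambda\tau^{-1/3}$, and
\[
\delta=\gamma\theta\lambda^{-9},\qquad c=v_\tau^1+\delta .
\]
By \eqref{E:dense} with $a=30$, we have $v_\tau^1<V_1(x_\tau+30M\theta)$. Since $V_1'\ge e^{-B}\gamma$ on $[x_\tau,x_\tau+1]$, it follows that $c\le V_1(x_\tau+31M\theta)$. This has two consequences. By \eqref{E:dense} with $a=31$, there is $j<\tau$ with $v_j^1\ge c$ and $\tau-j=O(\theta\tau)$. And since $v_\tau\ge V(x_\tau-\theta)$, we have $v_\tau-c\ge m_1\gamma(1-O(\theta))$.

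For $j\le h\le\tau$, applying \eqref{E:beats} at cost $v_\tau^1$ gives
\[
\pi_1(h;c)-\pi_1(\tau;c)\le(\tau^\alpha-h^\alpha)\delta\le\gamma\tau^{\alpha-1}O(b/\lambda).
\]
The same bound holds for $h<j$, since $\pi_1(h;c)\le\pi_1(j;c)$. Now take $h=\tau+i$ from \eqref{E:fluct}. Then $v_\tau-v_h=\gamma(1+O(\theta))(Y_h-Y_\tau)/\tau$, and so
\[
\pi_1(h;c)-\pi_1(\tau;c)=(h^\alpha-\tau^\alpha)(v_\tau-c)-h^\alpha(v_\tau-v_h)\ge\gamma\tau^{\alpha-1}\bigl(b-O(\theta L)\bigr).
\]
Since $\theta L\le b/\lambda$, any maximizer of $\pi_1(\cdot;c)$ on $\{0,\dots,\tau+L\}$ exceeds $\tau$. By \eqref{E:beats}, its derived valuation at stage one is at least $c$. Let $\sigma$ be the first index above $\tau$ with $v_\sigma^1\ge c$. It covers $\tau$ at stage one with a lead of at least $\delta$. By Lemma~\ref{L:steps}, it covers $\tau$ at all later stages.

\emph{Amplification.} Write $\theta_s=\theta_s(x_\tau)\ge\theta_s(x_\sigma)$. Apply \eqref{E:dense} with $k=\sigma$, and note that $1-(j/\sigma)^{\alpha_s}\le\log(\sigma/j)$. By Lemma~\ref{L:steps}, each stage $s=2,\dots,s_0$ multiplies the lead by at least $1/(60M\theta_s)$. Since $\prod_{s=2}^{s_0}\theta_s=\theta_1/\theta_{s_0}$, the lead at stage $s_0$ is at least
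\[
\gamma\lambda^{-9}(60M)^{-\ell}\theta_{s_0}.
\]
Finally, $\theta_{s_0}\ge N^{-2^{1-s_0}/3}\ge\exp(-2^{K_1+2}/3)$, which is a constant.
\end{proof}

From here on the argument is deterministic, on the event that \eqref{E:good} and Lemma~\ref{L:rival} hold. Let
\[
\omega(x)=\max\Bigl\{1,\frac{V(x)-C}{V'(x)}\Bigr\},
\]
which is nondecreasing in $x$.

\begin{lemma}[Steps separate]\label{L:sep}
Let $j$ be a step at stage $s\le N$, and let $k\ge2j$ satisfy $v_k^s\ge C$. If $j$ and $k$ are interior, then
\[
\sum_{i\le s}(j/k)^{\alpha_i}\le K\bigl(\ell+\log\omega(x_j)\bigr).
\]
\end{lemma}

\begin{proof}
Let $t$ be the last checkpoint up to $s$. Among tiers $1,\dots,s$, at least half of those of each size occur by stage $t$. So it suffices to bound the sum over $i\le t$, and we may assume $t>s_0$.

Let $a$ be the power of two in $(j,2j]$, and let $\tau=\tau(a,t,C)$. Then $j<\tau\le k$, so $\tau$ has a rival $\sigma\le2k$. The index $j$ is a step at all stages up to $t$. By Lemma~\ref{L:steps}, each stage $i\in(s_0,t]$ multiplies the lead by at least $\exp(\frac12(j/k)^{\alpha_i})$. On the other hand, $v_\tau^t\ge C$, so the lead at stage $t$ is at most
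\[
v_\sigma-C\le V(x_\tau+1)-C\le2\omega(x_j)V'(x_\tau).
\]
Comparing with Lemma~\ref{L:rival} bounds the sum over $s_0<i\le t$. The remaining terms add at most $\ell$.
\end{proof}

Next I bound how fast derived valuations fall. Let $Z$ be a standard exponential variable, and define the nondecreasing functions
\[
W_s(x)=\max\bigl(\{0\}\cup\{v_k^s-C:x_k\le x\}\bigr),\qquad\oW_s(x)=\E\,W_s(x+MZ).
\]
The expectation is over $Z$ only. Call an interval a \emph{gap} at stage $s$ if it contains no $x_k$ such that $k$ is a step at stage $s$ and $v_k^s\ge C$.

\begin{lemma}[Gaps slow the decline]\label{L:gap}
Let $s<s'$ and $r>0$ satisfy $\sum_{s<i\le s'}e^{-r\alpha_i}\le\frac12$. Suppose that $s'=s+1$ or that $(x-r,x]$ is a gap at stage $s$. Then
\[
W_{s'}(x)\ge2W_s(x-r)-\oW_s(x).
\]
\end{lemma}

\begin{proof}
Put $q=Ne^{-x}$, $y=W_s(x-r)$, and $\Phi=\oW_s(x)-y\ge0$. We may assume $y>\Phi$. Define $c_s=C+y$ and $c_i=c_{i-1}-2\Phi e^{-r\alpha_i}$, so that $c_i\ge C+y-\Phi>C$ for $i\le s'$.

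For $1\le j<q$ we have $\Pr(x+MZ\ge x_j)=(j/q)^{1/M}$. Markov's inequality gives $W_s(x_j)-y\le\Phi(q/j)^{1/M}$. Hence for $s<i\le s'$,
\[
\pi_i(j;c_i)\le j^{\alpha_i}\bigl(\Phi(q/j)^{1/M}+\Phi\bigr)\le2\Phi q^{\alpha_i}.
\]

Suppose that $k=Q_{i-1}(c_{i-1})\ge qe^r$, which is true for $i=s+1$. Then $\pi_i(k;c_i)\ge2\Phi q^{\alpha_i}$, so the largest maximizer $Q_i(c_i)$ is at least $q$. This maximizer is a step at stage $s$, with derived valuation above $C$. If there is a gap, it must therefore be at least $qe^r$, and the induction continues. In both cases $Q_{s'}(c_{s'})\ge q$, so $W_{s'}(x)\ge y-\Phi$.
\end{proof}

\begin{lemma}[Output loss]\label{L:area}
There is a constant $K_2$ such that $\Lambda_d\le6H$ whenever
\[
J\ge\ell+\log\omega(2H)\qquad\text{and}\qquad H\ge K_2J\log^2(2+d/J).
\]
\end{lemma}

\begin{proof}
Since $\Lambda_d\le\log N$, we may assume $H\le\frac16\log N$. This implies $d\le N$. Let $J'=KJ$, with $K\ge1$ from Lemma~\ref{L:sep}. For $p=0,1,\dots$, put $r_p=(M+p)\log2$, and let $t_p$ be the first stage $t$ with
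\[
\sum_{i\le t}(2e^{r_p})^{-\alpha_i}>J'.
\]

I divide the stages $1,\dots,d$ into blocks, each with a parameter $r$. Each stage up to $t_0=O(J)$ is its own block, with $r=r_0$. Over the stages in $(t_p,t_{p+1}]$, the numbers $e^{-r_p\alpha_i}$ are at most $\frac12$ and sum to at most $4(J'+1)$. So these stages split into $O(J)$ blocks of consecutive stages, each with sum at most $\frac12$. These blocks get $r=r_p$. Since $t_p\ge J'2^{p/M}$, only $p=O(\log(2+d/J))$ occur. The parameters of all blocks thus add up to $O(J\log^2(2+d/J))$. For large $K_2$, each satisfies $H-3r\ge2M\ell$.

I claim that for every block $(s,s']$ and every $x\in[H,2H]$,
\begin{equation}\label{E:block}
W_{s'}(x)\ge2W_s(x-3r)-\oW_s(x).
\end{equation}
Lemma~\ref{L:gap} gives this if the block is a single stage or if $(x-r,x]$ is a gap. Otherwise $r=r_p$ with $s\ge t_p$, and there is a step $j$ with $x_j\in(x-r,x]$. By Lemma~\ref{L:sep} and the definition of $t_p$, no $k\in[2j,2e^rj]$ has $v_k^s\ge C$. So $(x'-r,x']$ is a gap, where $x'=x_j-\log2\in[x-2r,x]$. Lemma~\ref{L:gap} at $x'$ and monotonicity give \eqref{E:block}.

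Now let $S_s=\int_H^{2H}W_s(x)\,dx$ and $\Delta=V(H-1)-C>0$. By \eqref{E:good}, $W_0(H)\ge\Delta$, so $S_0\ge H\Delta$. Also, for $x\ge H$,
\[
W_s(x)\le W_0(x)\le V(3x)-C\le6x\Delta/H .
\]
The middle inequality uses $v_k\le V(x_k+1)$ for $k\ge\lambda^3$ and $v_k\le V(2\log N)$ for smaller $k$. The last one uses concavity. Integrating \eqref{E:block} gives
\[
S_{s'}\ge S_s-6rW_s(2H)-\E\bigl[MZ\,W_s(2H+MZ)\bigr]\ge S_s-O(r\Delta).
\]
Summing over the blocks, $S_d\ge\Delta\bigl(H-O(J\log^2(2+d/J))\bigr)$, which is positive for large $K_2$. Hence $W_d(2H)>0$, and so $\Lambda_d\le2H$.
\end{proof}

Lemma~\ref{L:area} is not enough when $\beta>0$, because $\omega$ then grows exponentially. For this case I measure the lead relative to the distance from $\oP$.

\begin{lemma}[The case $\beta>0$]\label{L:bounded}
If $\beta>0$, then $\Lambda_d\le Kd(\ell/d)^{1/K}$ for all $d\ge\ell$.
\end{lemma}

\begin{proof}
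Here $\oP<\infty$, and $u(x)=\oP-V(x)$ satisfies $V'/B\le u\le V'/\beta$ on $[\Lambda_0^*,\infty)$. Let $U_s(x)=\min\{u_k^s:x_k\le x\}$. Since $\oW_s\le\oP-C$, the conclusion of Lemma~\ref{L:gap} implies
\begin{equation}\label{E:double}
U_{s'}(x)\le2U_s(x-r)\quad\text{whenever the right side is below }\oP-C .
\end{equation}

For large constants $K_3$ and $K_4$, put
\[
r=\max\Bigl\{M,\frac{\log(d/\ell)}{K_3+1}\Bigr\},\qquad H=K_4\bigl(t+de^{-r/M}\bigr),
\]
where $t$ is the power of two in $(\ell e^{K_3r},2\ell e^{K_3r}]$. Then $H=O(d(\ell/d)^{1/(M(K_3+1))})$. It suffices to show $\Lambda_d\le2H$ when $H\le\frac16\log N$.

Apply \eqref{E:double} one stage at a time, with $M$ in place of $r$, and use \eqref{E:good}. For large $K_4$, all $s\le t$, and all $x\in[H,2H]$, this gives
\begin{equation}\label{E:range}
e^{-3BH}\le u(x+1)\le U_s(x)\le2^su(x-Ms-1)\le e^{-\beta H/2}.
\end{equation}

Take at least $H/(6r)$ non-overlapping closed intervals of length $3r$ in $[H,2H]$. Call one \emph{flat} at stage $s$ if $U_s$ varies on it by a factor of at most $E=e^{72Br}$. Since $U_s$ is monotone, \eqref{E:range} shows that at most a quarter of the intervals fail to be flat at any given stage $s\le t$. By averaging, some interval $[y,y+3r]$ is flat at stage $t$ and at half or more of the stages in $[s_0,t)$.

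I claim that at stage $t$, one of $(y,y+r]$ and $(y+2r,y+3r]$ contains no $x_k$ with $k$ a step. Suppose instead that they contain $x_k$ and $x_j$, respectively, for steps $k$ and $j$. Then $2j\le k\le e^{3r}j$. Let $a$ be the power of two in $(j,2j]$, and choose $p$ with $u_k^t\le2^{-p}<2u_k^t$. By \eqref{E:range}, $\tau=\tau(a,t,\oP-2^{-p})$ is a test index. It lies in $(j,k]$, so it is interior and has a rival $\sigma$. Flatness at stage $t$ gives
\begin{equation}\label{E:ratio}
u_\tau^t\le2Eu_j^t\le2Eu_h^t\quad\text{for all }h\ge j .
\end{equation}

It follows that $u_\tau^s\le2EU_s(x_\tau)$ for every $s\le t$. Indeed, let $h\ge\tau$ be the first index attaining $U_s(x_\tau)$. If $h>\tau$, then $h$ covers $\tau$ at stage $s$. By Lemma~\ref{L:steps}, the ratio $u_\tau/u_h$ does not decrease after stage $s$, and by \eqref{E:ratio} it is at most $2E$ at stage $t$.

Consider $R_s=u_\tau^s/u_\sigma^s-1$. By the last paragraph and \eqref{E:range},
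\[
u_\sigma^{s_0}\le2E\,2^\ell u(x_\tau-M\ell-1)\le Ee^{K\ell}V'(x_\tau).
\]
So Lemma~\ref{L:rival} gives $R_{s_0}\ge e^{-K\ell}/E$, while \eqref{E:ratio} gives $R_t\le2E$. At a flat stage $s<t$ we have $u_\sigma^s\le2EU_s(x_\tau)\le2E^2u_j^s$. Lemma~\ref{L:steps} then gives $R_{s+1}\ge R_s\exp(e^{-3r}/(4E^2))$. At other stages $R_s$ does not decrease. Therefore
\[
\frac{(t-s_0)e^{-3r}}{8E^2}\le K\ell+\log(2E^2).
\]
This $K$ does not depend on $K_3$ or $K_4$. For large $K_3$ the inequality contradicts $t>\ell e^{K_3r}$, which proves the claim.

Thus some interval $(x-r,x]\subset[H,2H]$ contains no step at stage $t$, and hence none at any later stage. The largest index attaining $U_s(x)$ is a step, so $U_s(x)=U_s(x-r)$ for all $s\ge t$. By \eqref{E:double}, $U_s(x)$ at most doubles over each block of $\lfloor e^{r/M}/2\rfloor\ge e^{r/M}/4$ stages. For large $K_4$,
\[
U_d(x)\le2^{1+4de^{-r/M}}e^{-\beta H/2}<\oP-C,
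\]
and this bound also justifies each use of \eqref{E:double}. Hence $\Lambda_d\le x\le2H$.
\end{proof}

\begin{proof}[Proof of the theorem]
Part 1 is Lemma~\ref{L:track} with $s=d$ and $x=\Lambda_d^*$.

For part 2, recall that $\Lambda_d^*\ge d/K$. So it suffices to show that $\Lambda_d\le6\eta d$ when $d/\ell$ exceeds a constant depending on $\eta$. If $\beta>0$, this follows from Lemma~\ref{L:bounded}. If $\beta=0$, then $\log V'(x)=o(x)$ and $V(x)=O(x)$, so $\log\omega(x)=o(x)$. Choose $\eta'>0$ with $K_2\eta'\log^2(2+1/\eta')\le\eta$. Once $d/\ell$ is large, Lemma~\ref{L:area} applies with $H=\eta d$ and $J=\eta'd$.

For part 3, $\Lambda_d$ is nondecreasing in $d$, so $\Lambda_d\ge\Lambda_{s_0}\ge\Lambda_{s_0}^*-1\ge\ell/K$. For the upper bound, take $J=3\ell$ and $H=K_2J\log^2(2+d/J)$. If $H>\log N$, then $\Lambda_d\le H$. Otherwise Assumption~\ref{A:tail} gives $\omega(2H)\le\lambda\le e^{2\ell}$, and Lemma~\ref{L:area} applies.
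\end{proof}

\subsection{Proof of Corollaries~\ref{C:welfare} and~\ref{C:profit}}

\begin{proof}
Consider a pure equilibrium on any network, with price $P$ and sales $k>\lambda^3=(\log N)^6$. Let $\mu$ be the markup of a firm that influences no one. This firm can raise the price to $v_j$, where $j=\lfloor k/2\rfloor$, without any response from the others. Since $P\le v_k$, optimality requires $k\mu\ge j(\mu+v_j-v_k)$. So $\mu\ge(v_j-v_k)/2$.

Write $v_k=V(X)$. Then $X\ge\Lambda_0^*$, and \eqref{E:good} gives $X=x_k+o(1)$ and $v_j\ge V(X+\frac12)$. Hence $\mu\ge e^{-B}V'(X)/4>0$. By Assumption~\ref{A:tail}, $P-C\le V(X)-C\le KXV'(X)$. Therefore
\begin{equation}\label{E:share}
\frac{\mu}{P-C}\ge\frac1{K\log(N/k)}.
\end{equation}

The markups sum to $P-C$. If $n_0$ firms influence no one, \eqref{E:share} gives $\log(N/k)\ge n_0/K$, which is part 1 of Corollary~\ref{C:welfare}.

For part 2, the competing network has an output loss of at least $\min\{n/K,\log N-6\log\log N\}$. The layered network has depth between $n/M$ and $n$, so its output loss is $O(\ell\log^2(2+n/\ell))$ by Theorem~\ref{T:main}. This is strictly smaller in the stated range of $n$. Higher sales mean a lower price, and the additional buyers value the good above its cost. So consumer surplus and welfare are higher too.

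Finally, in the range of Corollary~\ref{C:profit} the layered network sells more than $\lambda^3$ units. By \eqref{E:share}, a last mover earns at least a fraction $1/(K\Lambda_d)$ of total profit. At most $K\Lambda_d$ firms can earn that much, and Theorem~\ref{T:main} bounds $\Lambda_d$.
\end{proof}

\end{document}
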